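# Two missing cards: a short proof of the Beame–Machmouchi lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beame and Machmouchi proved that Ω(n) quantum queries are needed to distinguish 2-to-1 from almost 2-to-1 functions on [n]. We give a half-page proof from the definition of a query algorithm. The hard instance is to shuffle two decks, hide their top cards, and ask whether those cards match. Separately, we use the same experiment to improve their Ω(N/log N) lower bound for AC⁰ to the optimal Ω(N).

## 1. Results and previous work

We write a function h : [n] → [n′] as a list (h₁, …, hₙ). It is *2-to-1* if every value that occurs does so exactly twice. It is *almost 2-to-1* if two values occur exactly once and every other value that occurs does so exactly twice. Fix an error bound 0 ≤ ε < 1/2, and put

$$\gamma=\left(\sqrt{1-\varepsilon}-\sqrt{\varepsilon}\right)^2>0 .$$

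**Theorem 1.** *Let n ≥ 2 be even and let n′ ≥ n/2 + 1. A quantum algorithm that distinguishes 2-to-1 from almost 2-to-1 functions [n] → [n′] with error at most ε makes at least γn/4 queries.*

This is the main theorem of Beame and Machmouchi [BM], for every range size they allow and with an explicit constant. When n′ = n/2 + 1, almost 2-to-1 functions are surjective and 2-to-1 functions are not. So the theorem also gives their Ω(m) bound for surjectivity of functions [2m−2] → [m].

**The previous proof.** The simplest proof I know of is the original one, which is still the source cited in recent applications such as [GLZ]. It invokes Ambainis's adversary theorem [Amb], defines a relation between the two kinds of input, and proves a structural claim about related pairs. It then carries out four separate counts. The polynomial method offers no alternative, since surjectivity has approximate degree Õ(n^{3/4}) [She].

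**What is new.** We represent both kinds of input as two permutations with their first entries hidden. One kind is then turned into the other by a swap in each permutation. The observation that a swap can be undone replaces the structural claim and the four counts. The rest is Pythagoras' theorem and the triangle inequality. No adversary theorem or other lower bound is cited, and Section 2 is the entire proof.

**What is borrowed.** Comparing runs of an algorithm on nearby inputs goes back to [BBBV] and [Amb], and our proof is an adversary argument in that sense. Apart from degenerate cases, the pairs we sample belong to the relation used in [BM]. The form of inequality (3) below is that of Ambainis, Kokainis and Vihrovs [AKV, Lemma 1]. They apply it to a swap with one spare symbol in their proof for element distinctness, and do not treat the present problem.

Beame and Machmouchi deduced an Ω(N/log N) bound for an N-bit function in AC⁰, and asked for a linear bound. To my knowledge their bound has not been improved. Section 3, which is not needed for Theorem 1, answers their question.

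**Theorem 2.** *For every integer ℓ ≥ 1 and N = 16ℓ(2^ℓ − 1), there is a function F : {0,1}^N → {0,1} that has a depth-three formula of size at most N⁹ and requires at least γN/16 quantum bit queries to compute with error at most ε.*

Padding with unused variables gives Ω(N) for all input lengths.

## 2. Proof of Theorem 1

### The model

On input h, a T-query algorithm passes through unit vectors

$$\psi_h^{0}=\psi^0,\qquad \psi_h^{t+1}=U_{t+1}O_h\psi_h^{t},$$

and accepts with probability $\|\Pi\psi_h^T\|^2$. The initial state ψ⁰, the unitaries $U_t$ and the projector Π do not depend on h. The oracle is

$$O_h|p,b,z\rangle=|p,\ (b+h_p)\bmod n',\ z\rangle .$$

Let $P_p$ project onto the states with query index p. For D ⊆ [n], let $P_D=\sum_{p\in D}P_p$.

### Step 1: two decks

Let m = n/2 + 1. A *deck* is a permutation of [m], and its first entry is its *top card*. Two decks define an input of length n, namely the list of all their cards except the two top cards. This input is 2-to-1 if the top cards match, and almost 2-to-1 otherwise.

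Choose two decks x, y and a value v ∈ [m], uniformly and independently. In each deck, swap the card v with the top card, doing nothing if v is already on top. Call the new decks x′, y′. Let g be the input before the swaps and f the input after them. Here is an example with v = 3 and the top cards in brackets:

```
g:   [1] 3 4 2     [2] 4 1 3
f:   [3] 1 4 2     [3] 4 1 2
```

The input f is always 2-to-1, and g is almost 2-to-1 with probability 1 − 1/m.

Let D be the set of coordinates where f and g differ. For every p ∈ [n],

$$\Pr[p\in D\mid g]=\Pr[p\in D\mid f]=\frac1m. \tag{1}$$

For g, this holds because p ∈ D exactly when $g_p=v$, and v is uniform and independent of g. For f, fix x′ and y′. Every choice of one swap position in each deck comes from exactly one triple (x, y, v), found by undoing the swaps. So given x′ and y′, the swap position in each deck is uniform among its m positions.

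### Step 2: each query makes little progress

For h ∈ {f, g}, the numbers $\|P_p\psi_h^t\|^2$ are determined by h and sum to 1. So (1) gives

$$\mathbb E\,\|P_D\psi_f^t\|^2=\mathbb E\,\|P_D\psi_g^t\|^2=\frac1m. \tag{2}$$

The oracles $O_f$ and $O_g$ preserve the query index and agree on indices outside D. Since $U_{t+1}$ preserves distances,

$$\begin{aligned}
\|\psi_f^{t+1}-\psi_g^{t+1}\|^2
&=\|(I-P_D)(\psi_f^t-\psi_g^t)\|^2+\|O_fP_D\psi_f^t-O_gP_D\psi_g^t\|^2\\
&\le\|\psi_f^t-\psi_g^t\|^2+2\|P_D\psi_f^t\|^2+2\|P_D\psi_g^t\|^2 .
\end{aligned}\tag{3}$$

The two runs start in the same state, so (2) and (3) give

$$\mathbb E\,\|\psi_f^T-\psi_g^T\|^2\le \frac{4T}{m}.$$

### Step 3: the final states are far apart

Whenever g is almost 2-to-1, the algorithm must give opposite answers on f and g. The accepting components of $\psi_f^T$ and $\psi_g^T$ then differ in norm by at least $\sqrt{1-\varepsilon}-\sqrt\varepsilon$, and so do the rejecting components. Thus $\|\psi_f^T-\psi_g^T\|^2\ge2\gamma$. This case has probability 1 − 1/m, so

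$$2\gamma\left(1-\frac1m\right)\le\frac{4T}{m},\qquad\text{that is,}\qquad T\ge\frac{\gamma(m-1)}2=\frac{\gamma n}{4}.\qquad\blacksquare$$

## 3. An extension: the linear bound for AC⁰

Writing each card in binary loses a logarithm, because the input grows by a factor log m while the lower bound stays the same. To prove Theorem 2 we instead encode a card as the syndrome of a block of O(log m) bits. Each bit query then makes less progress, by a factor of order log m.

The operator (4) below is Belovs's adversary matrix for two distributions with equal low-order marginals [Bel], specialized to cosets of a code. Tensoring such operators follows the composition argument of [HLŠ]. We prove every property that we use.

Put m = 2^ℓ, n = 2m − 2 and L = 8ℓ, so that N = nL. Identify [m] with $\mathbb F_2^\ell$, and write |s| for Hamming weight.

### The function

Choose $H\in\mathbb F_2^{\ell\times L}$ such that every nonempty set of rows sums to a vector of weight greater than 2ℓ. Such a matrix exists by the usual Gilbert–Varshamov argument. For a uniformly random H, each such sum s is uniform, so

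$$\Pr[\,|s|\le2\ell\,]\le4^\ell\,\mathbb E\,2^{-|s|}=4^\ell(3/4)^{8\ell}.$$

There are fewer than 2^ℓ sums, and 8·(3/4)⁸ < 1, so a union bound applies.

In particular H has rank ℓ. Hence for every $a\in\mathbb F_2^\ell$, the set $C_a=\{w\in\mathbb F_2^L:Hw=a\}$ is a coset of ker H.

For $u=(u_1,\dots,u_n)\in(\mathbb F_2^L)^n$, let F(u) = 1 if and only if the list $(Hu_1,\dots,Hu_n)$ contains all m values. That is,

$$F(u)=\bigwedge_{a\in\mathbb F_2^\ell}\ \ \bigvee_{p\in[n],\ w\in C_a}[u_p=w].$$

Each test $[u_p=w]$ is an AND of L literals. So this is a depth-three formula with $nL2^L=Nm^8\le N^9$ literals.

### Comparing two cosets

Let $V_a$ be the space of complex functions on $C_a$, with the inner product given by the uniform probability measure. For $s\in\mathbb F_2^L$, let $|s\rangle_a\in V_a$ be the function $w\mapsto(-1)^{s\cdot w}$.

This function has mean zero unless s is orthogonal to ker H, that is, unless s lies in the row space of H. Two distinct vectors of weight at most ℓ have a nonzero sum of weight at most 2ℓ, which is outside the row space. Therefore *the vectors $|s\rangle_a$ with |s| ≤ ℓ are orthonormal*.

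Put λ(s) = max(0, 1 − |s|/ℓ). Define $K_{ab}:V_b\to V_a$ by $K_{aa}=I$ and

$$K_{ab}=\sum_{s\in\mathbb F_2^L}\lambda(s)\,|s\rangle_a\langle s|_b\qquad(a\ne b). \tag{4}$$

By orthonormality, $\|K_{ab}\|\le1$, and $K_{ab}$ maps the constant function 1 to the constant function 1.

Let $Z_r$ denote multiplication by $(-1)^{w_r}$, so that $Z_r|s\rangle_a=|s+e_r\rangle_a$. For a ≠ b,

$$Z_rK_{ab}Z_r-K_{ab}=\sum_s\bigl(\lambda(s+e_r)-\lambda(s)\bigr)\,|s\rangle_a\langle s|_b .$$

These coefficients have absolute value at most 1/ℓ, and they vanish when |s| > ℓ. Using orthonormality again,

$$\|Z_rK_{ab}Z_r-K_{ab}\|\le\frac1\ell\quad(a\neq b),\qquad Z_rK_{aa}Z_r-K_{aa}=0. \tag{5}$$

### Proof of Theorem 2

Take a T-query algorithm for F, with state space $\mathcal H$ and states $\phi_u^t$. With the answer qubit written in the Hadamard basis, a query to bit r of block p acts as

$$|p,r,c,z\rangle\mapsto(-1)^{c\,u_{p,r}}|p,r,c,z\rangle,\qquad c\in\{0,1\}.$$

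Let $P_D$ project onto the states whose block index p lies in D.

For a list $h\in[m]^n$, let $\Psi_h^t$ be the function $u\mapsto\phi_u^t$ on $C_{h_1}\times\dots\times C_{h_n}$. It is a unit vector in $V_{h_1}\otimes\dots\otimes V_{h_n}\otimes\mathcal H$. On all these inputs u, the value F(u) is 1 if h is surjective and 0 otherwise.

Draw f, g and D as in Step 1 of Section 2. Since $\Psi_h^t$ is determined by h, equation (1) again gives

$$\mathbb E\,\|P_D\Psi_f^t\|^2=\mathbb E\,\|P_D\Psi_g^t\|^2=\frac1m. \tag{6}$$

Define

$$K=K_{f_1g_1}\otimes\dots\otimes K_{f_ng_n}\otimes I_{\mathcal H},\qquad W_t=\operatorname{Re}\langle\Psi_f^t,K\Psi_g^t\rangle .$$

We have ‖K‖ ≤ 1, so $W_t\le1$ always. The initial state does not depend on u, and each $K_{ab}$ preserves the constant function 1, so $W_0=1$.

*One query.* The input-independent unitaries act on $\mathcal H$ alone and do not change W. The query replaces K in the inner product by $O^*KO$, where O denotes the query acting on the relevant function space.

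The difference $O^*KO-K$ is block diagonal in (p, r, c). Its block is zero if c = 0. If c = 1, its block is obtained from K by replacing the p-th tensor factor with $Z_rK_{f_pg_p}Z_r-K_{f_pg_p}$. By (5), this block is zero for p ∉ D and has norm at most 1/ℓ for p ∈ D. Hence

$$|W_{t+1}-W_t|\le\frac1\ell\,\|P_D\Psi_f^t\|\,\|P_D\Psi_g^t\|\le\frac{\|P_D\Psi_f^t\|^2+\|P_D\Psi_g^t\|^2}{2\ell}.$$

Summing over t and using (6),

$$\mathbb E[1-W_T]\le\frac{T}{\ell m}. \tag{7}$$

*The final states.* Put $\alpha_h=\|\Pi\Psi_h^T\|$ and $\beta_h=\|(I-\Pi)\Psi_h^T\|$. Then $\alpha_h^2$ is the average acceptance probability over the encodings of h, and $\alpha_h^2+\beta_h^2=1$. Since Π acts on $\mathcal H$ alone and ‖K‖ ≤ 1,

$$W_T\le\alpha_f\alpha_g+\beta_f\beta_g=1-\tfrac12\left[(\alpha_f-\alpha_g)^2+(\beta_f-\beta_g)^2\right].$$

The list f is never surjective, while g is surjective with probability 1 − 1/m. In that case correctness makes both squares at least γ, so $W_T\le1-\gamma$. Combining this with (7),

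$$\gamma\left(1-\frac1m\right)\le\frac{T}{\ell m},\qquad\text{that is,}\qquad T\ge\gamma\ell(m-1)=\frac{\gamma N}{16}.\qquad\blacksquare$$
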